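\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\n}{{\vec{n}}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[A short proof of strong asymptotics]{A short proof of the strong asymptotics of multi-level Hermite-Pad\'e polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gonz\'alez Ricardo and L\'opez Lagomasino on the strong asymptotics of the multi-level Hermite-Pad\'e polynomials of a Nikishin system generated by measures in the Szeg\H{o} class. The topological fixed point argument of the earlier proofs is replaced by one linear system and the maximum principle. The necessary facts on varying measures are derived from Szeg\H{o}'s extremal theorem for a fixed measure. The proof covers all multi-indices with non-increasing components, and it corrects the value of the limit of the normalizing constants.
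\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In Szeg\H{o}'s theory \cite{szego}, the orthonormal polynomials of a measure on an interval behave, away from the interval, like the powers of a conformal map times a fixed outer function. We first fix notation and recall the one theorem of that theory which we use.

For an interval $\Delta=[\alpha,\beta]$ put
\[
\Omega=\overline{\CC}\setminus\Delta,\qquad \rho(x)=\sqrt{|x-\alpha||x-\beta|},\quad x\in\RR,\qquad d\eta=dx/\rho(x)\ \text{ on }\Delta .
\]
Let $\Psi$ map $\Omega$ conformally onto the exterior of the unit circle $\TT$, with $\Psi(\infty)=\infty$ and $\Psi'(\infty)>0$. For a real continuous function $f$ on $\Delta$, let $\PP f$ be the harmonic function in $\Omega$ with boundary values $f$. Its values lie between $\min_\Delta f$ and $\max_\Delta f$.

A finite positive Borel measure $\sigma$ on $\Delta$, possibly with a singular part, belongs to the Szeg\H{o} class $\mathcal{S}(\Delta)$ if $\int\ln\sigma'\,d\eta>-\infty$. Its Szeg\H{o} function is
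\[
\G(\sigma,z)=\exp\left[\frac{\sqrt{(z-\alpha)(z-\beta)}}{2\pi}\int_\Delta\frac{\ln(\rho\sigma')(x)}{x-z}\,d\eta(x)\right],\qquad z\in\Omega,
\]
where the root is positive for $z>\beta$. It is positive on $\RR\setminus\Delta$ and at $\infty$. In the variable $1/\Psi(z)$ it is an outer function, with $|\G|^{-2}=\rho\sigma'$ a.e.\ on the boundary. Hence, for real continuous $f$,
\begin{equation}\label{mult}
\ln|\G(e^{-f}\sigma,\cdot)|=\ln|\G(\sigma,\cdot)|+\tfrac12\PP f .
\end{equation}

Let $\ell$ be the normalized Lebesgue measure on $\TT$ and $H^2$ the Hardy space of the disk. For the next result see \cite[Chap.~2]{simon}.

\begin{theorem}[Szeg\H{o}, Verblunsky]\label{szego}
Let $d\tau=|D|^2d\ell+d\tau_s$ be a finite positive measure on $\TT$, where $D\in H^2$ is outer and $\tau_s$ is singular. The infimum of $\int|g|^2d\tau$ over all polynomials $g$ with $g(0)=1$ equals $|D(0)|^2$.
\end{theorem}

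A.I. Aptekarev \cite{apt} extended Szeg\H{o}'s asymptotic formula to the type II Hermite-Pad\'e polynomials of Nikishin systems, for absolutely continuous measures and diagonal multi-indices. L.G. Gonz\'alez Ricardo and G. L\'opez Lagomasino \cite{GL} treated multi-level polynomials, arbitrary measures in the Szeg\H{o} class, and non-diagonal rays of multi-indices. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Nikishin systems and multi-level Hermite-Pad\'e polynomials}

Let $m\ge2$, let $\Delta_1,\ldots,\Delta_m$ be compact intervals with $\Delta_j\cap\Delta_{j+1}=\varnothing$, and let $\sigma_j\in\mathcal{S}(\Delta_j)$. Non-consecutive intervals may overlap. We write $\Omega_j,\rho_j,\eta_j,\Psi_j,\PP_j$ for the objects attached to $\Delta_j$, and set
\[
\Delta_0=\Delta_{m+1}=\varnothing,\qquad \rho_{m+1}\equiv1,\qquad E_j=\Delta_{j-1}\cup\Delta_{j+1}\subset\Omega_j .
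\]
With $\widehat{s}(z)=\int(z-x)^{-1}ds(x)$, define $s_{j,j}=\sigma_j$ and
\[
ds_{j,k}=\widehat{s}_{j+1,k}\,d\sigma_j,\qquad ds_{k,j}=\widehat{s}_{k-1,j}\,d\sigma_k,\qquad 1\le j<k\le m .
\]
The measures $s_{1,1},\ldots,s_{1,m}$ form the Nikishin system generated by $\sigma_1,\ldots,\sigma_m$ \cite{nikishin}. For a multi-index $\n=(n_1,\ldots,n_m)\in\ZZ_+^m\setminus\{0\}$ put
\[
N_j=n_1+\cdots+n_j\quad(1\le j\le m),\qquad |\n|=N_m,\qquad N_0=N_{m+1}=0 .
\]
The following problem was posed in \cite{LMS} for $\n=(n,0,\ldots,0)$ and by V.G. Lysov \cite{lysov} in general.

\begin{definition}\label{ML}
The multi-level Hermite-Pad\'e polynomials $a_{\n,0},\ldots,a_{\n,m}$ are polynomials, not all zero, with $\deg a_{\n,m}\le|\n|$ and $\deg a_{\n,j}<|\n|$ for $j<m$, whose forms
\[
\A_{\n,j}=(-1)^ja_{\n,j}+\sum_{k=j+1}^m(-1)^ka_{\n,k}\,\widehat{s}_{j+1,k},\qquad j=0,\ldots,m,
\]
satisfy
\begin{equation}\label{order}
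\A_{\n,j-1}(z)=\mathcal{O}(z^{-n_j-1}),\qquad z\to\infty,\qquad j=1,\ldots,m .
\end{equation}
\end{definition}

The solution is unique up to a factor, and we take $a_{\n,m}$ monic. For $j=1,\ldots,m$ the form $\A_{\n,j}$ has exactly $N_j$ zeros off $\Delta_{j+1}$, all of them in $\Delta_j$. These facts are proved in Lemma \ref{orth}. Let $Q_{\n,j}$ be the monic polynomial with these zeros, so that $Q_{\n,m}=a_{\n,m}$, and put $Q_{\n,0}=Q_{\n,m+1}\equiv1$. The normalizing constants $\kappa_{\n,j}$ of \cite{GL} are given by
\begin{equation}\label{kappa}
K_{\n,m}=1,\qquad K_{\n,j-1}^{-2}=\int\left|\frac{Q_{\n,j}\A_{\n,j}}{Q_{\n,j-1}}\right|d\sigma_j,\qquad \kappa_{\n,j}=\frac{K_{\n,j-1}}{K_{\n,j}},\qquad j=1,\ldots,m .
\end{equation}

\subsection{Statement of the main results}

We assume that $n_1\ge\cdots\ge n_m$. This is used only through the inequalities
\begin{equation}\label{concave}
N_{j-1}+N_{j+1}\le2N_j,\qquad N_j\ge|\n|/m,\qquad j=1,\ldots,m .
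\end{equation}

Write $V^\lambda(z)=-\int\ln|z-x|\,d\lambda(x)$. There are unique probability measures $\lambda_j$ on $\Delta_j$ and constants $\omega_j$ such that, for $j=1,\ldots,m$,
\begin{equation}\label{equil}
2N_jV^{\lambda_j}-N_{j-1}V^{\lambda_{j-1}}-N_{j+1}V^{\lambda_{j+1}}\
\begin{cases}=2N_j\omega_j&\text{on }\supp\lambda_j,\\ \ge2N_j\omega_j&\text{on }\Delta_j,\end{cases}
\end{equation}
where terms with index $0$ or $m+1$ are omitted; see \cite[Chap.~5, \S4]{NS}. The comparison functions and constants are
\[
\Phi_{\n,j}(z)=\exp\int\log(z-x)\,d\lambda_j(x),\qquad C_{\n,j}=e^{\omega_j}.
\]
They depend only on $\n/|\n|$. The function $\Phi_{\n,j}$ is holomorphic and zero-free in $\CC\setminus\Delta_j$, and equals $z+\mathcal{O}(1)$ at infinity.

The limits are expressed through Szeg\H{o} functions $\G_j$ in $\Omega_j$ which satisfy
\begin{equation}\label{bvp}
|\G_j|^2=\frac{\rho_{j+1}\,\G_{j-1}\G_{j+1}}{\rho_j\,\sigma_j'}\quad\text{a.e.\ on }\Delta_j,\qquad j=1,\ldots,m,\qquad \G_0=\G_{m+1}\equiv1 .
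\end{equation}
They exist and are unique by Theorem \ref{system} below.

\begin{theorem}\label{main}
Let $\sigma_j\in\mathcal{S}(\Delta_j)$, $j=1,\ldots,m$, and let $\Lambda$ be an infinite sequence of distinct multi-indices with $n_1\ge\cdots\ge n_m$. Then, for $j=1,\ldots,m$,
\begin{equation}\label{limQ}
\lim_{\n\in\Lambda}\frac{Q_{\n,j}(z)}{\Phi_{\n,j}^{N_j}(z)}=\frac{\G_j(z)}{\G_j(\infty)}
\end{equation}
uniformly on compact subsets of $\overline{\CC}\setminus\Delta_j$, and
\begin{equation}\label{limk}
\lim_{\n\in\Lambda}\frac{\kappa_{\n,j}}{C_{\n,j}^{N_j}}=\frac{\G_j(\infty)}{\sqrt{2\pi\,\G_{j-1}(\infty)\G_{j+1}(\infty)}} .
\end{equation}
Moreover, for $j=0,\ldots,m-1$,
\begin{equation}\label{lima}
\lim_{\n\in\Lambda}\frac{a_{\n,j}(z)}{\Phi_{\n,m}^{|\n|}(z)}=\frac{\G_m(z)}{\G_m(\infty)}\,\widehat{s}_{m,j+1}(z)
\end{equation}
uniformly on compact subsets of $\overline{\CC}\setminus\Delta_m$.
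\end{theorem}

If $\n/|\n|$ is constant along $\Lambda$, then $\Phi_{\n,j}$ and $C_{\n,j}$ do not depend on $\n$, and we obtain \cite[Theorem 1.4]{GL} with one correction. There the limit \eqref{limk} is printed as $\G_j(\infty)/\sqrt{2\pi}$, which cannot hold in general. Indeed, replacing $\sigma_1$ by $t\sigma_1$, $t>0$, leaves $\A_{\n,1},\ldots,\A_{\n,m}$, and hence $\kappa_{\n,m}$, unchanged, while by \eqref{bvp} it multiplies $\G_j$ by $t^{-(m+1-j)/(m+1)}$. The value in \eqref{limk} is the one that \cite[Lemma 2.5]{GL} yields when it is applied to the limits \eqref{limQ}.

The proof in \cite{GL} follows Aptekarev's scheme \cite{apt}, as do \cite{GLcauchy} and the later work \cite{LL} on relative asymptotics. We know of no other proof for the Szeg\H{o} class. In that scheme $(Q_{\n,1},\ldots,Q_{\n,m})$ is identified as the only fixed point of a nonlinear map. One then constructs auxiliary polynomials with the expected asymptotics, shows that small neighborhoods of the expected limit are invariant, and applies a topological fixed point theorem. The argument in \cite{GL} also draws on theorems for varying measures from \cite{CL99,GLcauchy}, on estimates for equilibrium densities, and on the convergence theorem of \cite{GLM,lysov}.

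We use none of these. Szeg\H{o}'s formula for a measure $d\sigma/|w|$ requires nothing of the polynomial $w$ beyond its degree and a compact set containing its zeros. It can therefore be applied directly to $w=Q_{\n,j-1}Q_{\n,j+1}$, although the size of this polynomial is unknown. If $u_j$ is the logarithm of the modulus of the quotient of the two sides of \eqref{limQ}, the formula becomes
\[
u_j+\mathrm{const}=\tfrac12\PP_j(u_{j-1}+u_{j+1})+o(1),\qquad u_0=u_{m+1}=0 .
\]
This system is linear, and the maximum principle gives $u_j\to0$ without any a priori bound. The same estimate proves the following known fact (see \cite{apt} and \cite[Theorem 1.6]{GL}).

\begin{theorem}\label{system}
If $\sigma_j\in\mathcal{S}(\Delta_j)$, $j=1,\ldots,m$, exactly one vector of Szeg\H{o} functions satisfies \eqref{bvp}.
\end{theorem}

The linear operator on the right of the system already appears in \cite{GL}, where it is used to study the limiting problem \eqref{bvp}. Our contribution is to apply it to the polynomials themselves. Comparison functions that move with $\n/|\n|$ are used for Angelesco systems in \cite{ADY}.

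\subsection{Outline of the paper}

Section 2 contains three lemmas, on the orthogonality relations, the equilibrium problem, and varying measures. Their statements are known, but we prove them in full. Theorems \ref{system} and \ref{main} are proved in Subsections 3.1 and 3.2. Apart from Theorem \ref{szego} and the solvability of \eqref{equil}, which is needed to state the result, we use only textbook facts on $H^2$ and subharmonic functions. From now on the subscript $\n$ is dropped.

\section{Auxiliary results}

\subsection{Orthogonality relations and normalization}

The first lemma and its zero-counting proof come from \cite{GLM,lysov}; see also \cite[Subsection 2.1]{GL}.

\begin{lemma}\label{orth}
The polynomials in Definition \ref{ML} exist and are unique up to a common factor. For $j=1,\ldots,m$, the form $\A_j$ has exactly $N_j$ zeros in $\CC\setminus\Delta_{j+1}$. They are simple and lie in $\Delta_j$, and
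\begin{gather}
\int x^\nu\frac{\A_j(x)}{Q_{j-1}(x)}\,d\sigma_j(x)=0,\qquad 0\le\nu<N_j,\label{o1}\\
\frac{Q_j\A_{j-1}}{Q_{j-1}}(z)=\int\frac{Q_j\A_j}{Q_{j-1}}(x)\,\frac{d\sigma_j(x)}{z-x},\qquad z\in\Omega_j.\label{o2}
\end{gather}
\end{lemma}

\begin{proof}
Conditions \eqref{order} are $(m+1)|\n|$ real homogeneous linear equations in $(m+1)|\n|+1$ unknowns. Take any nonzero real solution. If $f$ is holomorphic near $\Delta_j$ and $\Gamma$ is a positively oriented contour closely surrounding $\Delta_j$, Fubini's theorem and Cauchy's formula give
\begin{equation}\label{contour}
\frac1{2\pi i}\oint_\Gamma f\A_{j-1}\,dz=\sum_{k=j}^m(-1)^k\int fa_k\,ds_{j,k}=\int f\A_j\,d\sigma_j .
\end{equation}
In particular, $\A_{j-1}\equiv0$ implies $\A_j\equiv0$. By \eqref{order}, $\A_m\equiv0$ would force $a_m,a_{m-1},\ldots,a_0$ to vanish in turn. So no form vanishes identically.

Suppose that $Q$ is a real polynomial of degree $d$, without zeros on $\Delta_j$, such that $\A_{j-1}/Q$ is holomorphic off $\Delta_j$. For $\nu<d+n_j$ we have $z^\nu\A_{j-1}/Q=\mathcal{O}(z^{-2})$, so \eqref{contour} gives $\int x^\nu\A_jQ^{-1}d\sigma_j=0$. Hence $\A_j$ changes sign at least $d+n_j$ times on $\Delta_j$.

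Starting from $j=1$ and $Q=1$, we find by induction at least $N_j$ sign changes of $\A_j$ on $\Delta_j$. Non-real zeros come in conjugate pairs, so one more zero of some $\A_j$ in $\CC\setminus\Delta_{j+1}$ would, by the same induction, give $a_m$ more than $|\n|$ zeros. This proves the assertion on the zeros and \eqref{o1}. It also shows that $\deg a_m=|\n|$ for every nonzero real solution, which implies uniqueness.

Finally, the left side of \eqref{o2} is holomorphic in $\Omega_j$ and vanishes at $\infty$. Represent it by Cauchy's formula over $\Gamma$ and use \eqref{contour} with $f(x)=Q_j(x)/((z-x)Q_{j-1}(x))$.
\end{proof}

Following \cite{GL}, put
\begin{equation}\label{norm}
h_j=K_j^2\,\frac{Q_{j+1}\A_j}{Q_j}\quad(0\le j\le m),\qquad q_j=\kappa_jQ_j,\quad d\mu_j=\frac{|h_j|\,d\sigma_j}{|Q_{j-1}Q_{j+1}|}\quad(1\le j\le m).
\end{equation}
The function $h_j$ is real and zero-free on $\Delta_j$. By \eqref{kappa} and \eqref{o1}, $q_j$ is the orthonormal polynomial of degree $N_j$ for $\mu_j$. We have $|h_m|\equiv1$, and \eqref{o2} becomes
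\begin{equation}\label{h}
h_{j-1}(z)=\pm\int\frac{q_j^2(x)\,d\mu_j(x)}{z-x},\qquad j=1,\ldots,m .
\end{equation}

\subsection{A property of the vector equilibrium measure}

We need equality in \eqref{equil} on all of $\Delta_j$. In \cite[Lemma 2.4]{GL} this is obtained by balayage. We use the usual argument for the domination principle instead. Put $\Phi_0=\Phi_{m+1}\equiv1$.

\begin{lemma}\label{equilemma}
For $j=1,\ldots,m$,
\begin{equation}\label{eqPhi}
N_j\ln\left|\frac{C_j\Phi_j}{\Psi_j}\right|=\tfrac12\PP_j\ln\left|\Phi_{j-1}^{N_{j-1}}\Phi_{j+1}^{N_{j+1}}\right|\qquad\text{in }\Omega_j .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{equil}, the restriction of $V^{\lambda_j}$ to $\supp\lambda_j$ is continuous. Hence $V^{\lambda_j}$ is continuous in $\CC$, by the continuity principle \cite[Theorem 3.1.3]{ransford}. The left side of \eqref{equil} is subharmonic in $\CC\setminus\supp\lambda_j$, and by \eqref{concave} it is bounded above near $\infty$. By the maximum principle it is at most $2N_j\omega_j$ everywhere, so it equals $2N_j\omega_j$ on $\Delta_j$. Since $\ln|\Phi_k|=-V^{\lambda_k}$, the two sides of \eqref{eqPhi} have the same boundary values. Both are harmonic in $\Omega_j$ and continuous up to $\Delta_j$, so they coincide.
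\end{proof}

\subsection{Asymptotic relations for varying measures}

The next lemma is essentially due to B. de la Calle Ysern and G. L\'opez Lagomasino \cite{CL98,CL99}. See also H. Stahl \cite{stahl}, and \cite{ADY,DY} for more general forms of (a). Our proof uses a test polynomial of Bernstein--Szeg\H{o} type and the $L^2$ argument of Szeg\H{o} and Widom \cite{szego,widom}, which is also the method of \cite{apt}. It gives the three assertions together.

\begin{lemma}\label{scalar}
Let $\sigma\in\mathcal{S}(\Delta)$ and let $E\subset\RR\setminus\Delta$ be compact. Consider a sequence of triples $(n,w,\varphi)$ in which $n\to\infty$, $w$ is a real polynomial of degree at most $2n$ with all its zeros in $E$, and $\varphi$ is a positive continuous function tending to $1$ uniformly on $\Delta$. Let $q$ be the orthonormal polynomial of degree $n$, with positive leading coefficient, for $d\mu=\varphi\,d\sigma/|w|$. Then, along the sequence:
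\begin{itemize}
\item[(a)] $\ln|\sqrt{2\pi}\,q/\Psi^n|=\ln|\G(\sigma,\cdot)|+\frac12\PP\ln|w|+o(1)$ uniformly on compact subsets of $\Omega$;
\item[(b)] $q^2d\mu\to d\eta/\pi$ in the weak-star sense;
\item[(c)] $\limsup|w(z)/q^2(z)|^{1/n}<1$ for every $z\in\CC\setminus\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Passage to the circle.} We may take $\Delta=[-1,1]$. Put $\zeta=1/\Psi(z)$, so that $z=(\zeta+\zeta^{-1})/2$. Let $\tau$ be the measure on $\TT$, invariant under conjugation, whose image under $\zeta\mapsto z$ is $\sigma$. The image of $\ell$ is $\eta/\pi$, so $d\tau=|D|^2d\ell+d\tau_s$ with the outer function $D(\zeta)=\sqrt\pi/\G(\sigma,z)$.

Let $\xi_1,\ldots,\xi_{2n}$ be the values of $1/\Psi$ at the zeros of $w$, the list being completed with $0$'s. They are real, and $|\xi_i|\le r<1$ with $r$ depending only on $E$. If $x=(\xi+\xi^{-1})/2$, then $z-x=-(1-\xi\zeta)(1-\xi/\zeta)/(2\xi)$. Therefore
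\[
|w(z)|=|W(\zeta)W(1/\zeta)|,\qquad\text{where } W(\zeta)=W(0)\prod_{i=1}^{2n}(1-\xi_i\zeta),\quad W(0)>0 .
\]
In particular, $|w|=|W|^2$ on $\TT$, and $\ln|W|=\frac12\PP\ln|w|$ in the disk. Put $W^*(\zeta)=\zeta^{2n}W(1/\zeta)$. The Blaschke product $B=W^*/W$ satisfies
\begin{equation}\label{B}
|B(\zeta)|=\prod_{i=1}^{2n}\left|\frac{\zeta-\xi_i}{1-\xi_i\zeta}\right|\le\left(\frac{|\zeta|+r}{1+r|\zeta|}\right)^{2n},\qquad|\zeta|\le1 .
\end{equation}
So each Fourier coefficient of $B$ tends to $0$. Since $|B|=1$ on $\TT$, it follows that
\begin{equation}\label{RL}
\int fB\,d\ell\to0\qquad\text{for every fixed } f\in L^1(\ell).
\end{equation}
We shall study $F(\zeta)=\sqrt2\,D(\zeta)\zeta^nq(z)/W(\zeta)$. It belongs to $H^2$, $F(0)>0$, and
\begin{equation}\label{Fnorm}
\int|F|^2d\ell\le2\int\frac{q^2\,d\sigma}{|w|}=2+o(1).
\end{equation}

\emph{Proof that $\liminf F(0)\ge1$.} Fix $\varepsilon>0$. By Theorem \ref{szego} there is a polynomial $g$ with $g(0)=1$ and $\int|g|^2d\tau\le D(0)^2+\varepsilon$. Averaging $g(\zeta)$ with $\overline{g(\bar\zeta)}$, we may take its coefficients real. Since $\int|gD|^2d\ell\ge D(0)^2$, we have $\int|g|^2d\tau_s\le\varepsilon$. Divide $gW$ by $W^*$, which has degree exactly $2n$:
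\[
gW=pW^*+R,\qquad \deg p\le\deg g,\qquad\deg R<2n .
\]
On $\TT$ this reads $g\overline{B}=p+R/W^*$. The last term is holomorphic in $|\zeta|\ge1$ and vanishes at $\infty$. So the coefficients of $p$ are Fourier coefficients of $g\overline{B}$, and they tend to $0$ by \eqref{RL}. Hence $R/W=g-pB\to g$ uniformly in the closed disk.

Now $T(z)=\zeta^{-n}R(\zeta)+\zeta^nR(1/\zeta)$ is a real polynomial in $z$ of degree at most $n$, and $\zeta^nT$ equals $R(0)$ at $\zeta=0$. By orthonormality,
\[
\int Tq\,d\mu=\frac{T}{q}(\infty)=\frac{\sqrt2\,D(0)}{F(0)}\,\frac{R(0)}{W(0)}=\frac{\sqrt2\,D(0)}{F(0)}\,(1+o(1)).
\]
On $\TT$ we have $\zeta^nT/W=R/W+B\,\overline{R/W}=g+B\bar g+o(1)$ uniformly. Also $|g+B\bar g|^2=2|g|^2+2\re(B\bar g^2)\le4|g|^2$. Using \eqref{RL} for the absolutely continuous part of $\tau$, we get
\[
\int T^2d\mu=\int|g+B\bar g|^2d\tau+o(1)\le2\int|gD|^2d\ell+4\int|g|^2d\tau_s+o(1)\le2D(0)^2+4\varepsilon+o(1).
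\]
As $(\int Tq\,d\mu)^2\le\int T^2d\mu$ and $\varepsilon$ is arbitrary, $\liminf F(0)\ge1$.

\emph{Conclusion.} Put $U=BD/\overline{D}$ on $\TT$. Then $|U|=1$, and \eqref{RL} holds with $U$ in place of $B$. Since $q$ is real on $\Delta$, we have $F\overline{U}=\overline{F}$, so $\int F\overline{U}\,d\ell=\int F\,d\ell=F(0)$. By \eqref{Fnorm} and the previous step,
\begin{equation}\label{L2}
\int|F-1-U|^2d\ell=\int|F|^2d\ell+2+2\re\int U\,d\ell-4F(0)\longrightarrow0 .
\end{equation}
Thus $F\to1$ weakly in $H^2$, and hence locally uniformly in the disk. Taking $\ln|F|$ gives (a). Part (c) follows from \eqref{B} and the identity $|w/q^2|=2|B||D/F|^2$.

By \eqref{L2}, $|F|^2-(2+2\re U)=|F|^2-|1+U|^2\to0$ in $L^1(\ell)$. So $\frac12\varphi|F|^2d\ell\to d\ell$ weak-star. Transferred to $\Delta$, this says that the absolutely continuous part of $q^2d\mu$ tends to $d\eta/\pi$. Both $q^2d\mu$ and $d\eta/\pi$ have mass one, so the mass of the singular part tends to $0$. This proves (b).
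\end{proof}

\section{Proof of the main results}

Both proofs use the standard weights for the discrete Dirichlet problem,
\begin{equation}\label{theta}
\theta_j=\sin\frac{\pi j}{m+1},\qquad \tfrac12(\theta_{j-1}+\theta_{j+1})=\gamma\,\theta_j,\qquad\gamma=\cos\frac{\pi}{m+1}<1 .
\end{equation}
Here $\theta_0=\theta_{m+1}=0$ and $\theta_1,\ldots,\theta_m>0$. We also write $S_j=\G(\sigma_j/\rho_{j+1},\cdot)$.

\subsection{Proof of Theorem \ref{system}}

Consider the Banach space of vectors $f=(f_1,\ldots,f_m)$, with $f_j$ real and continuous on $E_j$, under the norm $\max_j\theta_j^{-1}\max_{E_j}|f_j|$. With $f_0=f_{m+1}=0$, define
\[
(Lf)_j=\tfrac12\PP_j(f_{j-1}+f_{j+1})\big|_{E_j},\qquad b_j=\ln S_j\big|_{E_j}.
\]
By the maximum principle and \eqref{theta}, $\|L\|\le\gamma$. So the equation $f=b+Lf$ has the unique solution $\sum_{k\ge0}L^kb$.

A Szeg\H{o} function is determined by its boundary modulus. Hence \eqref{bvp} holds if and only if, for some $f$,
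\[
\G_j=\G(e^{-f_{j-1}-f_{j+1}}\sigma_j/\rho_{j+1},\cdot)\qquad\text{and}\qquad f_j=\ln\G_j\big|_{E_j},\qquad j=1,\ldots,m .
\]
Given the first relation, \eqref{mult} turns the second into $f=b+Lf$. This proves existence and uniqueness, and shows that
\begin{equation}\label{eqG}
\ln|\G_j|=\ln|S_j|+\tfrac12\PP_j\ln(\G_{j-1}\G_{j+1})
\end{equation}
in $\Omega_j$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

All limits are taken along $\Lambda$. By \eqref{concave}, $N_j\to\infty$ for $j=1,\ldots,m$.

\medskip\noindent\emph{Step 1: Lemma \ref{scalar} applies to each $q_j$.} Take
\[
\sigma=\sigma_j/\rho_{j+1},\qquad E=E_j,\qquad (n,w,\varphi)=(N_j,\;Q_{j-1}Q_{j+1},\;\rho_{j+1}|h_j|),
\]
so that $\mu=\mu_j$ and $q=q_j$. The bound on $\deg w$ is \eqref{concave}. It remains to check that $\rho_{j+1}|h_j|\to1$ uniformly on $\Delta_j$. For $j=m$ this function is identically $1$. If the claim holds for some $j\ge2$, then Lemma \ref{scalar}(b) and \eqref{h} give
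\[
|h_{j-1}(x)|\to\left|\frac1\pi\int\frac{d\eta_j(t)}{x-t}\right|=\frac1{\rho_j(x)}\qquad\text{uniformly on }\Delta_{j-1},
\]
which is the claim for $j-1$. So the lemma applies for every $j$, and part (a) reads
\begin{equation}\label{eqQ}
\ln\left|\frac{\sqrt{2\pi}\,\kappa_jQ_j}{\Psi_j^{N_j}}\right|=\ln|S_j|+\tfrac12\PP_j\ln|Q_{j-1}Q_{j+1}|+o(1)
\end{equation}
uniformly on compact subsets of $\Omega_j$.

\medskip\noindent\emph{Step 2: proof of \eqref{limQ} and \eqref{limk}.} Put $u_0=u_{m+1}=0$ and, for $j=1,\ldots,m$,
\[
Y_j=\frac{\G_j(\infty)\,Q_j}{\G_j\,\Phi_j^{N_j}},\qquad u_j=\ln|Y_j|,\qquad c_j=\ln\frac{\kappa_j\sqrt{2\pi\,\G_{j-1}(\infty)\G_{j+1}(\infty)}}{C_j^{N_j}\,\G_j(\infty)} .
\]
The function $Y_j$ is holomorphic and zero-free in $\Omega_j$, and $Y_j(\infty)=1$. Subtracting \eqref{eqPhi} and \eqref{eqG} from \eqref{eqQ}, we obtain
\begin{equation}\label{key}
u_j+c_j=\tfrac12\PP_j(u_{j-1}+u_{j+1})+o(1)
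\end{equation}
uniformly on compact subsets of $\Omega_j$.

Let $d_j$ be the oscillation (maximum minus minimum) of $u_j$ on the compact set $E_j\cup\{\infty\}$, and let $d_0=d_{m+1}=0$. Adding a constant does not change an oscillation, and $\PP_j$ does not increase it. The oscillation of $u_{j\pm1}$ on $\Delta_j$ is at most $d_{j\pm1}$. So \eqref{key} gives
\[
d_j\le\tfrac12(d_{j-1}+d_{j+1})+o(1),\qquad j=1,\ldots,m .
\]
The number $M=\max_{1\le j\le m}d_j/\theta_j$ is finite for each $\n$, and by \eqref{theta} it satisfies $M\le\gamma M+o(1)$. Hence $M\to0$.

Since $u_j(\infty)=0$, it follows that $u_j\to0$ uniformly on $E_j$ for every $j$. So the right side of \eqref{key} tends to $0$ uniformly on compact subsets of $\Omega_j$. At $\infty$ this gives $c_j\to0$, which is \eqref{limk}. Then $|Y_j|\to1$ locally uniformly in $\Omega_j$. Thus the $Y_j$ form a normal family, and every limit function has modulus $1$ and equals $1$ at $\infty$. Therefore $Y_j\to1$, which is \eqref{limQ}.

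\medskip\noindent\emph{Step 3: proof of \eqref{lima}.} Fix $0\le j<m$. Since $a_m=Q_m$, it suffices by \eqref{limQ} to show that
\[
\delta=a_j/a_m-\widehat{s}_{m,j+1},
\]
which is holomorphic in $\Omega_m$, tends to $0$ locally uniformly there. We use the identity \cite[Lemma 2.1]{LMS}
\begin{equation}\label{ident}
(-1)^ja_m\delta=\A_j+\sum_{k=j+1}^{m-1}(-1)^{k-j}\,\widehat{s}_{k,j+1}\A_k ,
\end{equation}
valid off $\Delta_1\cup\cdots\cup\Delta_m$. To verify it, take $j<l\le m$ and integrate the telescoping identity
\[
\frac1{z-x_{j+1}}-\sum_{k=j+1}^{l-1}\frac{x_k-x_{k+1}}{(z-x_k)(z-x_{k+1})}-\frac1{z-x_l}=0
\]
against $d\sigma_{j+1}(x_{j+1})\cdots d\sigma_l(x_l)\big/\prod_{i=j+1}^{l-1}(x_i-x_{i+1})$. The result is
\[
\widehat{s}_{j+1,l}+\sum_{k=j+1}^{l-1}(-1)^{k-j}\,\widehat{s}_{k,j+1}\widehat{s}_{k+1,l}+(-1)^{l-j}\,\widehat{s}_{l,j+1}=0 .
\]
This says that $a_l$ has the same coefficient on both sides of \eqref{ident}. The same is clear for $a_j$.

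By \eqref{kappa} and \eqref{norm},
\[
\frac{\A_k}{Q_m}=h_k\prod_{i=k+1}^m\frac{Q_{i-1}Q_{i+1}}{q_i^2},\qquad 0\le k<m,
\]
and $|h_k(z)|\le1/|\im z|$ by \eqref{h}. Put $v=|\n|^{-1}\ln|\delta|$. From \eqref{ident}, Lemma \ref{scalar}(c) and $N_i\ge|\n|/m$ we get
\begin{equation}\label{neg}
\limsup v(z)<0,\qquad z\in\CC\setminus\RR .
\end{equation}

To cross the real line, a crude bound is enough. By \eqref{ident} and \eqref{order}, $a_m\delta$ vanishes at $\infty$. So $a_j$ is the polynomial part of $a_m\widehat{s}_{m,j+1}$, that is,
\[
\delta(z)=-\int\frac{Q_m(x)}{Q_m(z)}\,\frac{ds_{m,j+1}(x)}{z-x}.
\]
Here $|Q_m(x)/Q_m(z)|\le(|\Delta_m|/\dist(z,\Delta_m))^{|\n|}$, where $|\Delta_m|$ is the length of $\Delta_m$.

Given a compact set $\mathcal{K}\subset\Omega_m$, choose an ellipse $\Gamma=\{|\Psi_m|=\mathrm{const}>1\}$ with $\mathcal{K}$ in its exterior. By the last bound, $v$ is bounded above on $\Gamma$, uniformly in $\n$. Moreover, \eqref{neg} holds at all but two points of $\Gamma$. Let $v^\pm=\max(\pm v,0)$. Bounded convergence and Fatou's lemma give
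\[
\int_\Gamma v^+|dz|\to0,\qquad\liminf\int_\Gamma v^-|dz|>0 .
\]
For points of $\mathcal{K}$, the Poisson kernel of the exterior of $\Gamma$ lies between two positive constants $A^{-1}$ and $A$. Since $v$ is subharmonic in $\Omega_m$,
\[
\max_{\mathcal{K}}v\le A\int_\Gamma v^+|dz|-A^{-1}\int_\Gamma v^-|dz| .
\]
Hence $\limsup\max_{\mathcal{K}}v<0$. So $\delta\to0$ uniformly on $\mathcal{K}$, and \eqref{lima} follows. \hfill$\Box$

\end{document}
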